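\documentclass[a4paper,oneside,12pt]{article}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*), itemsep=0pt, leftmargin=40pt}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the stable limit theorem for subdiffusive random~walk
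in~Dirichlet random~environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perrel proved that, under Sznitman's condition~$\mathbf{(T)}$, the random walk
in Dirichlet environment on $\ZZ^d$, $d\ge3$, has $\kappa$-stable fluctuations
when its trapping exponent $\kappa$ lies in $(1,2)$. We give a short proof of
this theorem, based on the P\'olya urn formula for the probability of a path.
One estimate shows that a long renewal interval is spent almost entirely on a
single edge, and the time spent on that edge has an explicit law. The proof
also covers $d=2$, and it gives the exact tail of the renewal intervals for
every $\kappa>0$.
\end{abstract}

\section*{Introduction}

Dirichlet environments form a family of i.i.d.\ random environments on $\ZZ^d$
for which explicit computations are possible, although the walk is not
reversible (see \cite{ST17} for a survey). They are not uniformly elliptic:
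the two ends of an edge may send the walk to each other with probability close
to one. The time lost on such an edge has a polynomial tail, with an explicit
exponent~$\kappa$ \cite{Tou09}.

In dimension $d\ge3$ and with a nonzero drift, the walk is ballistic exactly
when $\kappa>1$ \cite{Sab13}. Poudevigne \cite{Pou19} found its scaling limit
for $\kappa<1$. Under a ballisticity condition, Bouchet, Ram\'irez and Sabot
\cite{BRS16} bounded the tail of the first renewal time by
$t^{-\kappa+o(1)}$. Perrel \cite{Per24} obtained an equivalent of the tail of
the renewal times for $\kappa\in(1,2)$ and $d\ge3$ under Sznitman's
condition~$\mathbf{(T)}$, and deduced that the fluctuations of the walk are
stable. His proof declares an edge to be a trap according to its transition
probabilities. It then treats separately the time spent out of traps, the
number of visits to traps, the weak traps, the strong traps visited often or
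rarely, and the pairs of strong traps. This requires moment bounds for Green
functions, the contraction of edges, the max-flow min-cut theorem, and the
results of \cite{Pou19} on the conditional law of the strengths of traps.

The purpose of this paper is to prove Perrel's theorem without these tools. We
define the trap from the trajectory alone, as the edge crossed most often
between two renewal times. All the error terms are then controlled by one
inequality (Lemma~\ref{out}), and the main term is a ratio of rising
factorials (Lemma~\ref{in}). Apart from the urn formula, we quote only the
renewal structure, the asymptotic direction of the walk, and two textbook
limit theorems.

Several ideas come from earlier work. Adding a flow to the weights, reversing
time, and paying for the change of measure with H\"older's inequality is
Sabot's method \cite{Sab11,Sab13}. Lemma~\ref{reversal} is a variant of the
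reversal of cycles of Sabot and Tournier \cite{ST11}. Our flow is an average of
paths, which is a classical device \cite{LP16}. Erasing the back-and-forths in
a trap is the idea behind the partially forgotten walk of \cite{Pou19}. The
confinement in a box of logarithmic size, and the route from the tail of the
renewal times to the limit theorem, are those of \cite{Per24}. What we add is
the joint estimate for an edge and a third site, and its combination with the
exact count of the erased steps.

\section{Description of the model and known results}

Let $d\ge2$, let $e_1,\dots,e_d$ be the canonical basis of $\ZZ^d$, and put
$e_{j+d}=-e_j$. The letter $e$ stands for an oriented edge, with tail
$\underline e$, and $f=\{x,y\}$ for an unoriented edge. The length of a path
$\sigma$ is written $|\sigma|$.

\subsection{The random walk in Dirichlet environment}

\paragraph{Dirichlet environment.}
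Consider a locally finite oriented graph with positive weights $b(e)$, and set
$b(x)=\sum_{\underline e=x}b(e)$. Under $\PP^{(b)}$, let the $W_e$ be
independent Gamma variables with shape $b(e)$ and scale~$1$. The Dirichlet
environment with weights $b$ is given by the transition probabilities
\[
\omega(e)=W_e\Big/\sum_{\underline{e}'=\underline e}W_{e'} .
\]
In the environment $\omega$, the walk follows a path $\sigma$ with probability
$\omega(\sigma)$, the product of the $\omega(e)$ over the steps of $\sigma$.

\paragraph{Annealed law.}
Write $(c)_n=c(c+1)\cdots(c+n-1)$. If $\sigma$ uses the edge $e$ exactly $n_e$
times and leaves the site $x$ exactly $n_x$ times, the formula for the moments
of a Dirichlet vector gives
\begin{equation}\label{urn}
w_b(\sigma):=\EE^{(b)}[\omega(\sigma)]
=\frac{\prod_e (b(e))_{n_e}}{\prod_x (b(x))_{n_x}} .
\end{equation}
Equivalently, the annealed walk reads its successive exits from each site in a
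P\'olya urn attached to that site, and the urns are independent \cite{ES02}.

\paragraph{Parameters.}
On $\ZZ^d$ we fix $\alpha_1,\dots,\alpha_{2d}>0$ and take the weights
$\alpha(x,x+e_i)=\alpha_i$. We denote by $\sP_0$ the annealed law of the walk
$X$ started at~$0$, and we set
\[
\alpha_0=\sum_{i=1}^{2d}\alpha_i,\qquad
\delta=\min_{1\le i\le 2d}\alpha_i,\qquad
d_\alpha=\sum_{i=1}^{2d}\alpha_ie_i .
\]
The $4d-2$ oriented edges that leave $f=\{x,y\}$ have total weight
\[
\kappa_f=2\alpha_0-\alpha(x,y)-\alpha(y,x),
\qquad\text{and we set}\qquad \kappa=\min_f\kappa_f .
\]

\begin{theorem}[Corollary 1 of \cite{Tou15}]\label{direction}
If $d_\alpha\ne0$, then $X_n/\|X_n\|\to d_\alpha/\|d_\alpha\|$,
$\sP_0$-almost surely.
\end{theorem}

\subsection{The (T) condition}

\paragraph{Renewal structure.}
Fix a unit vector $\hat u$ and, as in \cite{Per24}, a number $a>2\sqrt d$ (we
only use $a>1$). Call $\langle x,\hat u\rangle$ the \emph{level} of $x$, and
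let $D$ be the first time at which $X$ has a negative level. Starting from
$M_0=0$, define for $k\ge1$
\begin{equation}\label{recursion}
\begin{aligned}
H_k&=\inf\{n\ge0:\langle X_n,\hat u\rangle\ge M_{k-1}+a\},\\
H'_k&=\inf\{n\ge H_k:\langle X_n,\hat u\rangle<\langle X_{H_k},\hat u\rangle\},\\
M_k&=\sup\{\langle X_n,\hat u\rangle: n\le H'_k\}.
\end{aligned}
\end{equation}
The renewal time $T_1$ is the first $H_k$ such that $H_k<\infty=H'_k$. We put
$T_0=0$, and we define $T_{k+1}-T_k$ as the first renewal time of
$X_{T_k+\cdot}-X_{T_k}$.

\begin{theorem}[\cite{SZ99}; see also Section 2.1 of \cite{BRS16}]\label{renewal}
Assume that $\langle X_n,\hat u\rangle\to+\infty$ almost surely. Then
$\sP_0(D=\infty)>0$ and all the $T_k$ are almost surely finite. The paths
$(X_{T_k+i}-X_{T_k})_{0\le i\le T_{k+1}-T_k}$, $k\ge0$, are independent. For
$k\ge1$, their common law $\sQ$ is the law of $(X_i)_{0\le i\le T_1}$ under
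$\sP_0(\,\cdot\mid D=\infty)$.
\end{theorem}

\paragraph{The (T) condition.}
Sznitman's condition~$\mathbf{(T)}$ in direction $\hat u$ \cite{Szn01} holds
when $\langle X_n,\hat u\rangle\to+\infty$ almost surely and, for some $c>0$,
\begin{equation}\label{T}
\sE_0\Big[\max_{i\le T_1}e^{c\|X_i\|}\Big]<\infty .
\end{equation}
Since $\sP_0(D=\infty)>0$, the same exponential moment is then finite under
$\sQ$. A sufficient condition for $\mathbf{(T)}$ is
$\sum_{j=1}^d|\alpha_j-\alpha_{j+d}|>1$ \cite{Tou09}. For uniformly elliptic
environments, $\mathbf{(T)}$ has recently been derived from directional
transience \cite{OAI26,RRSW26}. Dirichlet environments are outside that
setting, and we keep $\mathbf{(T)}$ as a hypothesis.

\section{Main results}

\subsection{Limit theorem}

For $\kappa\in(1,2)$, let $\cS^\kappa$ be the centered stable L\'evy process
without negative jumps, normalized by
$\EE[\exp(i\xi\cS^\kappa_t)]
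=\exp\big(-t|\xi|^\kappa(1-i\,\mathrm{sgn}(\xi)\tan\frac{\pi\kappa}{2})\big)$.
The arrow $\Rightarrow$ denotes convergence in law under $\sP_0$ of c\`adl\`ag
processes indexed by $t\ge0$.

\begin{theorem}[Perrel \cite{Per24} for $d\ge3$]\label{main}
Let $d\ge2$, $\kappa\in(1,2)$ and $d_\alpha\ne0$, and suppose that
$\mathbf{(T)}$ holds in direction $\hat u$. Set
$S_t=\max_{k\le t}\langle X_k,\hat u\rangle$. Then $\tau=\sE_0[T_2-T_1]$ is
finite and, with $v=\tau^{-1}\sE_0[X_{T_2}-X_{T_1}]$, there are
$c_1,c_2,c_3>0$ such that
\begin{align}
n^{-1/\kappa}\big(T_{\lfloor nt\rfloor}-n\tau t\big)
&\Rightarrow c_1\cS^\kappa_t&&\text{in the $J_1$-topology,}\label{limT}\\
n^{-1/\kappa}\big(S_{nt}-n\langle v,\hat u\rangle t\big)
&\Rightarrow -c_2\cS^\kappa_t&&\text{in the $M_1$-topology,}\label{limS}\\
n^{-1/\kappa}\big(X_{\lfloor nt\rfloor}-nvt\big)
&\Rightarrow -c_3\cS^\kappa_t\,d_\alpha&&\text{in the $M_1$-topology.}\label{limX}
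\end{align}
\end{theorem}

The statement in \cite{Per24} has no minus sign in \eqref{limS}. This is a
misprint: the sign appears in the proof given there, and it is forced by
\eqref{limX}.

Theorem~\ref{main} follows from the next result, in which $\kappa$ is
arbitrary.

\begin{theorem}\label{tail}
Let $d\ge2$ and suppose that $\mathbf{(T)}$ holds in direction $\hat u$. There
is $C_\infty\in(0,\infty)$ such that
$\sP_0(T_2-T_1>t)\sim C_\infty t^{-\kappa}$ as $t\to\infty$.
\end{theorem}

\subsection{Notion of trap}\label{traps}

\paragraph{Blocks.}
A \emph{block} is a finite path $\sigma$ from $0$ that visits no site of
negative level, and along which the recursion \eqref{recursion} gives
$H_k=|\sigma|$ for some $k\ge1$. The measure $\sQ$ is carried by blocks. The
endpoint of a block has level at least $a$, and it is strictly higher than all
the earlier positions. In particular it is visited only once.

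\paragraph{The trap of a block.}
We write $T$ for the length of a block. Its \emph{trap} $F$ is the unoriented
edge that it crosses most often, ties being broken by a fixed order. We write
$R$ for the number of its steps that do not cross $F$.

\paragraph{Skeletons.}
A \emph{run} on an edge $f$ is a maximal sequence of consecutive steps across
$f$. It is \emph{long} if it has at least two steps. Shorten each long run on
$F$ to two or three steps by erasing back-and-forths, that is, pairs of
consecutive steps. We call $\Sigma$ the resulting path and $(F,\Sigma)$ the
\emph{skeleton} of the block.

\subsection{Sketch of proof}

\begin{enumerate}
\item If $T\ge n$ and $R\ge m$, then, up to logarithmic factors, both ends of
$F$ are visited $n$ times and some third site is visited $m$ times. We add to
the weights a flow issued from these three sites. For the reversed walk they
become sites where it may be killed, so that many visits are unlikely. This
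bounds the probability by $n^{-\kappa+o(1)}m^{-\delta}$.
\item For a given skeleton, \eqref{urn} gives the probability $p_k$ that $k$
back-and-forths were erased. The sequence $k^{\kappa+1}p_k$ converges, and it
grows by at most a constant factor beyond $k=R^2$.
\item We sum over skeletons by dominated convergence. The domination requires
$R^{2\kappa}\Ind{T\ge R^2}$ to be integrable. This is (i) with $n=m^2$, where
the gain $m^{-\delta}$ absorbs the loss $n^{o(1)}$.
\end{enumerate}

\section{Limit theorem for renewal times}

In this section we assume $\mathbf{(T)}$ and prove Theorem~\ref{tail}.
Constants $C$ may change from line to line. They depend only on $d$, $\alpha$,
$\hat u$, $a$, and on the parameters $\eps$ and $\eta$ when these are present.

\subsection{Preliminary 1: blocks}

\begin{lemma}\label{blocks}
\begin{enumerate}
\item For every block $\sigma$, we have $\sQ(\sigma)=w_\alpha(\sigma)$.
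\item Let $\sigma$ be a path with $\sigma_{t-2}=\sigma_t$, and let $\sigma'$ be
obtained by inserting the two steps $\sigma_t\to\sigma_{t-1}\to\sigma_t$ at
time $t$. Then $\sigma$ is a block if and only if $\sigma'$ is a block.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta$ be the endpoint of $\sigma$. The event
$\{D=\infty,\ (X_i)_{i\le T_1}=\sigma\}$ means that $X$ follows $\sigma$ and
then never goes below the level of $\zeta$. Its probability in the environment
$\omega$ is a product of two factors. The first, $\omega(\sigma)$, depends on
the sites strictly lower than $\zeta$, and the second depends on the other
sites. The event therefore has annealed probability
$w_\alpha(\sigma)\sP_0(D=\infty)$.

(ii) The two paths visit the same sites, and the recursion \eqref{recursion} is
the same for both up to time $t$. Each $H_k$ is the time of a first visit, so
along $\sigma'$ it cannot be $t$, $t+1$ or $t+2$. If $H_k\le t-1$ and $H'_k>t$,
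then neither $\sigma_{t-1}$ nor $\sigma_t$ is lower than $\sigma_{H_k}$, so the
inserted steps do not trigger $H'_k$. Finally, they change neither the current
position nor the highest level reached. The recursion thus continues in the
same way along both paths, with a time shift of~$2$.
\end{proof}

\subsection{Preliminary 2: Dirichlet environment with sources}

For a function $b$ on the oriented edges of $\ZZ^d$, let
$\Div b(s)=\sum_{s'\sim s}\big(b(s,s')-b(s',s)\big)$. Note that
$\Div\alpha=0$. Fix a neighbour $o$ of $0$ with negative level. No block
visits~$o$.

\paragraph{Time reversal.}
Positive divergence at a site makes repeated visits to it unlikely.

\begin{lemma}\label{reversal}
Let $b$ be positive weights on $\ZZ^d$ with $\gamma:=\Div b\ge0$. Let $\cB$ be
a set of blocks with the same endpoint $\zeta$, and let $A$ be a finite set of
sites. Suppose that every block of $\cB$ visits each $s\in A$ at least
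$\nu(s)\ge0$ times. Then
\[
\sum_{\sigma\in\cB}w_b(\sigma)\le\frac{b(\zeta)}{b(o,0)}
\prod_{s\in A}\Big(1+\frac{\nu(s)}{b(s)}\Big)^{-\gamma(s)} .
\]
\end{lemma}

\begin{proof}
Define reversed weights by $\check b(s,s')=b(s',s)$. Add a cemetery $\dagger$,
with an edge $(s,\dagger)$ of weight $\gamma(s)$ whenever $\gamma(s)>0$. Then
$\check b(s)=b(s)$ at every site.

For $\sigma\in\cB$, let $\check\sigma$ be the path that follows $\sigma$
backwards from $\zeta$ to $0$ and then steps to~$o$. It uses each reversed edge
as often as $\sigma$ uses the original edge, and in addition it uses $(0,o)$
once. It leaves each site $s\ne\zeta$ as often as $\sigma$ does. It leaves
$\zeta$ once, whereas $\sigma$ never does. Hence \eqref{urn} gives
\[
w_{\check b}(\check\sigma)=\frac{b(o,0)}{b(\zeta)}\,w_b(\sigma).
\]

Consider the annealed walk with weights $\check b$ started at $\zeta$. The
events that it follows $\check\sigma$, for $\sigma\in\cB$, are disjoint,
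because each $\check\sigma$ stops at its first visit to~$o$. On each of them,
the first $\lceil\nu(s)\rceil$ draws from the urn at $s$ avoid $\dagger$, for
every $s\in A$. The urns are independent, and for the urn at $s$ this has
probability
\[
\prod_{0\le i<\nu(s)}\Big(1-\frac{\gamma(s)}{b(s)+i}\Big)
\le\exp\Big(-\gamma(s)\int_0^{\nu(s)}\frac{\mathrm{d}t}{b(s)+t}\Big)
=\Big(1+\frac{\nu(s)}{b(s)}\Big)^{-\gamma(s)}.\qedhere
\]
\end{proof}

\paragraph{Change of measure.}
In the next two lemmas, $\eps\in(0,1/2)$ is fixed,
$\lambda=(1-\eps)/\eps$, and $U=[-L,L]^d\cap\ZZ^d$ for an integer $L\ge1$.

\begin{lemma}\label{holder}
Let $\theta$ be a function on oriented edges with
$0\le\theta\le(1+\eps)\alpha$, and let $b=\alpha+\lambda\theta$. If $\cB$ is a
set of blocks contained in $U$ with the same endpoint, then
\[
\sQ(\cB)\le\exp\Big(C\sum_{\underline e\in U}\theta(e)^2\Big)
\Big(\sum_{\sigma\in\cB}w_b(\sigma)\Big)^{\eps/(1+\eps)} .
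\]
\end{lemma}

\begin{proof}
No block of $\cB$ extends another, so $g=\sum_{\sigma\in\cB}\omega(\sigma)$ is
at most $1$. It is a function of $(W_e)_{\underline e\in U}$. On these
variables, the density of $\PP^{(\alpha)}$ with respect to $\PP^{(b)}$ is
\[
Y=\prod_{\underline e\in U}\frac{\Gamma(b(e))}{\Gamma(\alpha(e))}\,
W_e^{-\lambda\theta(e)} .
\]
By Lemma~\ref{blocks}(i), H\"older's inequality and $g\le1$,
\[
\sQ(\cB)=\EE^{(b)}[gY]\le
\EE^{(b)}[g]^{\eps/(1+\eps)}\;\EE^{(b)}[Y^{1+\eps}]^{1/(1+\eps)} .
\]
Moreover $\EE^{(b)}[Y^{1+\eps}]=\EE^{(\alpha)}[Y^\eps]
=\exp\sum_{\underline e\in U}\phi_e(\theta(e))$, where
\[
\phi_e(t)=\eps\log\frac{\Gamma(\alpha(e)+\lambda t)}{\Gamma(\alpha(e))}
+\log\frac{\Gamma(\alpha(e)-\eps\lambda t)}{\Gamma(\alpha(e))}.
\]
On $[0,(1+\eps)\alpha(e)]$ we have $\eps\lambda t\le(1-\eps^2)\alpha(e)$, so
$\phi_e$ is smooth on this interval. Since $\phi_e(0)=\phi_e'(0)=0$ and there
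are at most $2d$ different functions $\phi_e$, we get $\phi_e(t)\le Ct^2$.
\end{proof}

\paragraph{An explicit flow.}
We now choose $\theta$. This is the only place where $d\ge2$ is needed.

\begin{lemma}\label{flow}
There is $L_0=L_0(\eps)$ with the following property. For $L\ge L_0$, every
edge $f=\{x,y\}$ and every site $z\notin f$, there is $\theta$ such that
$0\le\theta\le(1+\eps)\alpha$, $\Div\theta\ge0$, and
\[
\Div\theta(x)+\Div\theta(y)=\kappa_f,\qquad
\Div\theta(z)\ge\delta,\qquad
\sum_{\underline e\in U}\theta(e)^2\le C\sqrt L .
\]
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt L\,\rceil$. Given an oriented edge $(s,s+e_i)$, choose a
lattice direction perpendicular to $e_i$. For $\ell=1,\dots,h$, send a mass
$\alpha_i/h$ along the path that starts from $s$, makes $\ell$ steps in
direction $e_i$, and then goes on forever in the perpendicular direction. Call
the resulting flow the \emph{comb} of this edge. Its divergence is $\alpha_i$
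at $s$ and $0$ elsewhere. It is at most $\alpha_i$ on its spine, made of $h$
edges of weight $\alpha_i$, and it equals $\alpha_i/h$ on its $h$ teeth. The
sum of its squares over the edges with tail in $U$ is therefore at most
$\alpha_i^2\big(h+(2L+1)/h\big)\le C\sqrt L$.

Some axis-parallel line through $z$ misses $f$: take a line perpendicular to
$f$ if $z$ is aligned with $f$, and the line parallel to $f$ otherwise. Let
$\theta$ be the sum of the combs of the $4d-2$ edges leaving $f$ and of one
edge leaving $z$ along that line. Any two of these $4d-1$ spines lie on
different lines or point in opposite directions, so they share no oriented
edge. Hence $\theta\le\alpha+4d\alpha_0/h$, which is at most $(1+\eps)\alpha$
for large $L$. The other properties follow by adding up the combs.
\end{proof}

\subsection{The time spent out of the trap}

\begin{lemma}\label{out}
For every $\eta>0$ there is $C<\infty$ such that, for all real numbers
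$1\le m\le n$,
\[
\sQ(T\ge n,\ R\ge m)\le C\,n^{-\kappa+\eta}\,m^{-\delta}.
\]
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1/2)$ with $2\eps(\kappa+\delta)<\eta$, and let
$L=\lceil c^{-1}(\kappa+\delta)\log n\rceil$, with $c$ as in \eqref{T}. We may
assume that $n$ is large enough for $L\ge L_0$. By $\mathbf{(T)}$, the block
leaves $U$ with probability at most $Cn^{-\kappa-\delta}\le
Cn^{-\kappa}m^{-\delta}$.

Consider a block contained in $U$ with $T\ge n$ and $R\ge m$, and put
$V=2d|U|$. The block uses at most $V/2$ unoriented edges. So it crosses $F$ at
least $2n/V$ times, and some other edge at least $2m/V$ times. That other edge
has an endpoint $z\notin F$. Each visit to a site accounts for at most two
crossings of the edges at that site. Thus both ends of $F$ are visited at least
$n/V$ times, and $z$ is visited at least $m/V$ times.

Fix the trap $f$, the site $z$ and the endpoint $\zeta$, for which there are at
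most $V^3$ choices, and let $\cB$ be the corresponding set of blocks. Take
$\theta$ from Lemma~\ref{flow} and $b=\alpha+\lambda\theta$. Then
$\Div b=\lambda\Div\theta$ and $\delta\le b\le C$, so Lemma~\ref{reversal} with
$A=f\cup\{z\}$ gives
\[
\sum_{\sigma\in\cB}w_b(\sigma)
\le C\Big(1+\frac{n}{CV}\Big)^{-\lambda\kappa_f}
\Big(1+\frac{m}{CV}\Big)^{-\lambda\delta}
\le C\big(V^{\kappa+\delta}n^{-\kappa}m^{-\delta}\big)^{\lambda}.
\]
Since $\lambda\eps/(1+\eps)$ lies between $1-2\eps$ and $1$,
Lemma~\ref{holder} yields
\[
\sQ(\cB)\le Ce^{C\sqrt L}\,V^{\kappa+\delta}
\big(n^{-\kappa}m^{-\delta}\big)^{1-2\eps}
\le Ce^{C\sqrt L}\,V^{\kappa+\delta}\,n^{2\eps(\kappa+\delta)}\,
n^{-\kappa}m^{-\delta}.
\]
Sum over the choices of $(f,z,\zeta)$. As $L=O(\log n)$, we have
$e^{C\sqrt L}V^{\kappa+\delta+3}=n^{o(1)}$, and the lemma follows.
\end{proof}

\subsection{The time spent in the trap}

Let $\mathfrak S$ be the countable set of pairs $\fs=(f,\sigma)$, where
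$\sigma$ is a block whose runs on the edge $f$ have at most three steps. By
Lemma~\ref{blocks}(ii), every skeleton belongs to $\mathfrak S$. For
$\fs\in\mathfrak S$, let $m=m(\fs)$ be the number of steps of $\sigma$ that do
not cross $f$. We have $m\ge1$, because $\sigma$ reaches a level $\ge a>1$.
There are at most $m+1$ runs on $f$, so
\begin{equation}\label{length}
|\sigma|\le m+3(m+1)\le7m .
\end{equation}
On the event $\{(F,\Sigma)=\fs\}$ we have $R=m$. Set
\[
p_k(\fs)=\sQ\big((F,\Sigma)=\fs,\ T=|\sigma|+2k\big),\qquad
G(\fs)=m^{2\kappa}\,\sQ\big((F,\Sigma)=\fs,\ T\ge R^2\big).
\]

\begin{lemma}\label{in}
For every $\fs\in\mathfrak S$, the sequence $k^{\kappa+1}p_k(\fs)$ has a finite
limit $q(\fs)$, and
\begin{equation}\label{domination}
k^{\kappa+1}p_k(\fs)\le C\,G(\fs)\qquad\text{for all }k\ge2m^2,
\end{equation}
where $C$ does not depend on $\fs$. Moreover $q(\fs)>0$ for some $\fs$.
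\end{lemma}

\begin{proof}
Write $f=\{x,y\}$ and let $r$ be the number of long runs of $\sigma$ on $f$. If
$r=0$, then $p_k=0$ for $k\ge1$, so assume $r\ge1$.

\paragraph{Exact formula.}
Let $k\ge m^2$. There are $\binom{k+r-1}{k}=(r)_k/k!$ ways to distribute $k$
back-and-forths among the long runs of $\sigma$. Each resulting path is a block
by Lemma~\ref{blocks}(ii), and its trap is $f$ because $2k>m$. These paths are
therefore exactly the blocks counted in $p_k$. In each of them, the counts
$n_{(x,y)}$, $n_{(y,x)}$, $n_x$ and $n_y$ exceed those of $\sigma$ by $k$, and
the other counts are unchanged. By \eqref{urn} and Lemma~\ref{blocks}(i),
\begin{equation}\label{exact}
p_k=w_\alpha(\sigma)\,\frac{(r)_k\,(A_x)_k\,(A_y)_k}{k!\,(B_x)_k\,(B_y)_k},
\end{equation}
where, in terms of the counts of $\sigma$,
\[
A_x=\alpha(x,y)+n_{(x,y)},\quad A_y=\alpha(y,x)+n_{(y,x)},\quad
B_x=\alpha_0+n_x,\quad B_y=\alpha_0+n_y .
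\]
By \eqref{length}, these four numbers and $r$ are at most $Cm$. Furthermore
\[
B_x+B_y-A_x-A_y=\kappa_f+N,
\]
where $N$ is the number of steps of $\sigma$ that leave $f$. A long run ends at
a site already visited, so it cannot end the block, and it is followed by a
step that leaves $f$. Hence $N\ge r$, and
$\rho:=(\kappa_f-\kappa)+(N-r)$ is nonnegative.

\paragraph{Convergence and domination.}
Put $q_k=k^{\kappa+1}p_k$. By \eqref{exact}, and since
$|\log(1+t)-t|\le t^2$ for $t\ge0$, we have for $k\ge m^2$
\[
\log\frac{q_{k+1}}{q_k}
=\log\frac{(1+\frac1k)^{\kappa}(1+\frac rk)(1+\frac{A_x}k)(1+\frac{A_y}k)}
{(1+\frac{B_x}k)(1+\frac{B_y}k)}
=-\frac\rho k+O\Big(\frac{m^2}{k^2}\Big),
\]
uniformly in $\fs$. The sum of $m^2/k^2$ over $k\ge m^2$ is at most $2$. It
follows that $q_k$ has a finite limit, which is positive when $\rho=0$, and
that $q_k\le Cq_j$ whenever $k\ge j\ge m^2$. For $k\ge2m^2$, we average this
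inequality over $m^2\le j<2m^2$:
\[
q_k\le\frac C{m^2}\sum_{j=m^2}^{2m^2-1}j^{\kappa+1}p_j
\le Cm^{2\kappa}\sum_{j\ge m^2}p_j\le C\,G(\fs).
\]

\paragraph{Positivity.}
Choose a neighbour $y$ of $0$, of nonnegative level, such that $f=\{0,y\}$ has
$\kappa_f=\kappa$. Choose $e_i$ with $\langle e_i,\hat u\rangle>0$. Let
$\sigma$ be the path $0,\,y,\,0,\,y,\,y+e_i,\,y+2e_i,\dots$, stopped when its
level is first at least $a$. It is a block with $N=r=1$, so $\rho=0$ and
$q(f,\sigma)>0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{tail}]
We apply Lemma~\ref{out} twice, with $\eta=\delta/4$. First, splitting
according to $2^i\le R<2^{i+1}$,
\begin{equation}\label{summable}
\sum_{\fs\in\mathfrak S}G(\fs)
\le\sum_{i\ge0}2^{2\kappa(i+1)}\,\sQ(T\ge4^i,\ R\ge2^i)
\le C\sum_{i\ge0}2^{-i\delta/2}<\infty .
\end{equation}
Second, $\sQ(T>t,\ 11R^2>t)\le Ct^{-\kappa-\delta/4}$ for $t\ge11$.
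Decomposing the rest according to the skeleton, we obtain
\[
t^\kappa\,\sQ(T>t)=o(1)+\sum_{\fs=(f,\sigma)\in\mathfrak S}
\Ind{11m(\fs)^2\le t}\;t^\kappa\sum_{k>(t-|\sigma|)/2}p_k(\fs).
\]
By Lemma~\ref{in}, the term indexed by $\fs$ tends to
$2^\kappa q(\fs)/\kappa$. When $11m^2\le t$, \eqref{length} gives
$(t-|\sigma|)/2\ge2t/11\ge2m^2$, so by \eqref{domination} this term is at most
$C\,G(\fs)$. By \eqref{summable} and dominated convergence,
\[
t^\kappa\,\sQ(T>t)\xrightarrow[t\to\infty]{}
C_\infty:=\frac{2^\kappa}{\kappa}\sum_{\fs\in\mathfrak S}q(\fs)<\infty .
\]
The limit is positive by Lemma~\ref{in}, and $\sQ(T>t)=\sP_0(T_2-T_1>t)$ by
Theorem~\ref{renewal}.
\end{proof}

\section{Limit theorem for the random walk}

The rest of the argument is standard. We use two results from Whitt's book
\cite{Whi02}.
\begin{enumerate}[label=(\alph*)]
\item (Theorem 4.5.3.) Let $\xi_1,\xi_2,\dots$ be i.i.d.\ and nonnegative, with
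$\PP(\xi_1>t)$ equivalent to a positive multiple of $t^{-\kappa}$, where
$\kappa\in(1,2)$. Then
$n^{-1/\kappa}(\xi_1+\dots+\xi_{\lfloor nt\rfloor}-nt\,\EE[\xi_1])$ converges
in law in the $J_1$-topology to a positive multiple of $\cS^\kappa$.
\item (Theorem 13.7.1.) Let $x_n$ be nonnegative, nondecreasing and unbounded
c\`adl\`ag functions, with inverses $x_n^{-1}(t)=\inf\{s:x_n(s)>t\}$. Suppose
that $r_n\to\infty$ and $r_n(x_n-\mathrm{id})\to y$ in the $M_1$-topology, with
$y(0)=0$. Then $r_n(x_n^{-1}-\mathrm{id})\to-y$ in the $M_1$-topology. By
Skorokhod's representation theorem, the same holds for convergence in law.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\kappa>1$, Theorem~\ref{tail} shows that $\tau<\infty$.

\paragraph{Step 1: the renewal times.}
Replace the first interval $T_1$ by an independent copy of $T_2-T_1$. This
shifts all the $T_k$, $k\ge1$, by the same finite amount, and turns them into
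sums of i.i.d.\ variables. So \eqref{limT} follows from Theorem~\ref{tail}
and~(a).

\paragraph{Step 2: the number of renewals.}
Let $K(s)=\max\{k:T_k\le s\}$. Apply (b) with $r_n=n^{1-1/\kappa}$ and
$x_n(s)=T_{\lfloor ns/\tau\rfloor}/n$, whose inverse is
$x_n^{-1}(t)=\tau(K(nt)+1)/n$. By \eqref{limT} and the scaling of $\cS^\kappa$,
\begin{equation}\label{limK}
Z_n(t):=n^{-1/\kappa}\big(\tau K(nt)-nt\big)
\Rightarrow-c_1\tau^{-1/\kappa}\cS^\kappa_t
\qquad\text{in the $M_1$-topology.}
\end{equation}

\paragraph{Step 3: the position and its maximum.}
For $n\ge1$, set
\[
\Xi_n=\max_{0\le k\le n}\ \max_{T_k\le i\le T_{k+1}}\|X_i-k\tau v\| .
\]
By $\mathbf{(T)}$, the radii $\max_{T_k\le i\le T_{k+1}}\|X_i-X_{T_k}\|$ have
uniformly bounded second moments. The increments $X_{T_{k+1}}-X_{T_k}$,
$k\ge1$, are i.i.d.\ with mean $\tau v$. Using Doob's inequality for their
centered sums, and bounding the largest squared radius by the sum of the
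squared radii, we get $\sE_0[\Xi_n^2]\le Cn$.

Let $s\le n$. Then $K(s)\le n$, and the maximum that defines $S_s$ is attained
in $[T_{K(s)},s]$, because the walk is at a record level at each renewal time.
Therefore
\[
\|X_{\lfloor s\rfloor}-K(s)\tau v\|\le\Xi_n,\qquad
|S_s-K(s)\tau\langle v,\hat u\rangle|\le\Xi_n .
\]
Since $1/\kappa>1/2$, the processes in \eqref{limS} and \eqref{limX} differ
from $Z_n\langle v,\hat u\rangle$ and $Z_nv$ respectively by terms that tend to
$0$ in probability, uniformly on compact time intervals. Multiplication by a
fixed vector is continuous for the $M_1$-topology. By \eqref{limK}, the two
processes thus converge to
$-c_1\tau^{-1/\kappa}\langle v,\hat u\rangle\,\cS^\kappa$ and
$-c_1\tau^{-1/\kappa}\cS^\kappa\,v$.

Finally, $\langle v,\hat u\rangle\ge a/\tau>0$. As $X_{T_k}/k\to\tau v$ almost
surely, Theorem~\ref{direction} shows that $v$ is a positive multiple of
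$d_\alpha$. This proves \eqref{limS} and \eqref{limX}, with
$c_2=c_1\tau^{-1/\kappa}\langle v,\hat u\rangle$ and
$c_3=c_1\tau^{-1/\kappa}\|v\|/\|d_\alpha\|$.
\end{proof}

\end{document}
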